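# A short uniform proof of the Billey–Mitchell bijection for affine partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billey and Mitchell proved that the minimal coset representatives of an affine Weyl group modulo its finite Weyl group are in length-preserving bijection with certain colored partitions. Their proof goes type by type and uses a computer in types $E$ and $F$. We give one short proof for all types, using only elementary alcove geometry. It includes the type-independent proof of their weak order lemma that they asked for.

## 1. Introduction

Let $W$ be an irreducible Weyl group with simple reflections $S=\{s_1,\dots,s_n\}$. Let $\widetilde W$ be its affine Weyl group, with extra generator $s_0$. We write $\widetilde W^S$ and $W^J$ for the minimal length representatives of $\widetilde W/W$ and $W/W_J$. A product is *reduced* if its length is the sum of the lengths of its factors.

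Billey and Mitchell [BM] factor each $w\in\widetilde W^S$ as follows.

**Types $A,C,E,F,G$.** Let $J$ be the set of elements of $S$ that commute with $s_0$. The *parts* are the elements $ys_0$ with $y\in W^J$. If $w\neq1$, write $ws_0=hy$ with $h\in\widetilde W^S$ and $y\in W$, record the part $ys_0$, and continue with $h$. A part $\sigma'$ *may follow* $\sigma$ if $\sigma'\sigma$ is reduced and lies in $\widetilde W^S$.

**Types $B,D$.** Let $S'=\{s_0,s_2,\dots,s_n\}$ and $J=S\cap S'$. As in [BM, §§5, 7], let $y\mapsto\bar y$ be the diagram automorphism that exchanges $s_0$ with $s_1$ and, in type $D$, also $s_{n-1}$ with $s_n$. The *parts* are the elements $y\in W^J\setminus\{1\}$. Taking parabolic decompositions alternately with respect to $S'$ and $S$ gives $w=\cdots\bar y_3\,y_2\,\bar y_1$, and one records $y_1,y_2,\dots$. A part $y'$ *may follow* $y$ if $y'\bar y$ is reduced and lies in $\widetilde W^S$.

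In both cases a part is viewed as a colored positive integer, namely its length. An *affine partition* is a finite sequence of parts of weakly decreasing lengths in which each part may follow the preceding one. Let $\mathcal P$ be the set of affine partitions, and let $\pi(w)$ be the sequence recorded above. The main theorem of [BM] is the following. (Numbering refers to the arXiv version.)

**Theorem A** ([BM, Theorem 7 and Lemma 5(1)]). *The map $\pi$ is a length-preserving bijection $\widetilde W^S\to\mathcal P$. Moreover, if one part may follow another, then it lies weakly below that part in left weak order.*

### Previous proofs

The proof in [BM] has three branches.

* In types $B,C,D$ it derives commutation rules for the parts and compares generating functions with Bott's formula [Bo].
* In the exceptional types it tabulates the allowed pairs and makes the same comparison, by computer for $E_6,E_7,E_8,F_4$.
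* In type $A$ it uses the bijection with core partitions.

The weak order statement is checked in each type, and [BM, Remark 6] asks for a type-independent proof of it.

In types $B,C,D$ the bijection had appeared in other language in work of Eriksson and Eriksson [EE] and of Reiner; see [BM, §3]. Pruett [P] independently found canonical reduced expressions in the simply laced types. Later treatments of classical types include the abacus models of Hanusa and Jones [HJ] and the canonical forms of Al Harbat [AH]. All of these depend on the type. I know of no earlier uniform proof.

### What is new

We prove Theorem A in full by a single argument, without Bott's formula, cores, commutation rules or tables. The two new steps are:

* Lemma 2, which passes from consecutive pairs to arbitrary products. It comes down to the fact that the diagonals of a rhombus are perpendicular.
* Lemma 3, which gives the weak order statement. It follows by folding a line segment into the dominant chamber.

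The two constructions above turn out to be instances of one construction, and we prove the theorem for that construction (Theorem B). Types are used only in Section 5, to match definitions. No result of [BM] is used. We do not revisit their application to rational smoothness.

## 2. Notation and the uniform statement

Let $\Phi$ be the root system of $W$, spanning a Euclidean space $V$. Let $\Phi^+$ be the positive roots, $\Delta$ the simple roots and $\theta$ the highest root. A *hyperplane* always means one of the sets
$$H_{\alpha,k}=\{x:\langle\alpha,x\rangle=k\},\qquad \alpha\in\Phi,\ k\in\mathbb Z .$$
The dominant chamber and the fundamental alcove are
$$C=\{x:\langle\alpha,x\rangle>0\ \ \forall\alpha\in\Phi^+\},\qquad A=\{x:0<\langle\alpha,x\rangle<1\ \ \forall\alpha\in\Phi^+\}.$$
Points of $\overline C$ are called *dominant*.

The extended affine Weyl group $\widehat W$ consists of the maps $x\mapsto p+ux$ with $u\in W$ and $p$ in the coweight lattice. It permutes the hyperplanes. We have $\widehat W=\Omega\ltimes\widetilde W$, where $\Omega$ is the stabilizer of $A$. Conjugation by an element of $\Omega$ permutes $s_0,\dots,s_n$.

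For $g\in\widehat W$, let $N(g)$ be the set of hyperplanes separating $A$ from $g^{-1}A$. Then $\ell(g)=|N(g)|$ extends the length function of $\widetilde W$, and it is unchanged by multiplication by $\Omega$ on either side. A generator $s$ is a *descent* of $g$ if $\ell(gs)<\ell(g)$. Call $g$ *Grassmannian* if it has no descent in $S$. Thus the Grassmannian elements are those of $\Omega\,\widetilde W^S$.

We use the following textbook facts [BB, Bou, H].

**(F1)** For $\alpha\in\Delta$, the reflection $s_\alpha$ is a descent of $g$ if and only if $H_{\alpha,0}\in N(g)$. So $g$ is Grassmannian if and only if $g^{-1}A\subset C$. Every element of $\widehat W$ is uniquely a product $hy$ with $h$ Grassmannian and $y\in W$, and this product is reduced.

**(F2)** A product $g=hz$ is reduced if and only if $N(z)\subseteq N(g)$. In that case, if $g$ is Grassmannian then so is $z$. We write $z\le g$ for $N(z)\subseteq N(g)$. On $\widetilde W$ this is the left weak order.

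**(F3)** Each orbit $Wx$ contains a unique dominant point $x^+$, and $x^+-x$ is a nonnegative combination of simple roots. Distinct simple roots have inner product at most $0$.

**From now on, fix an element $\kappa$ that is either $s_0$ or a nontrivial element of $\Omega$.**

A *segment* is a Grassmannian element of positive length in the coset $W\kappa$. A sequence $(\sigma_1,\dots,\sigma_f)$ of segments, with $f\ge0$, is *allowed* if each product $\sigma_{i+1}\sigma_i$ is reduced and Grassmannian.

**Theorem B.**

1. *If $(\sigma_1,\dots,\sigma_f)$ is allowed, then $\sigma_f\cdots\sigma_1$ is reduced and Grassmannian.*
2. *Every Grassmannian element has a unique expression $\tau\sigma_f\cdots\sigma_1$ with $\tau\in\Omega$ and $(\sigma_1,\dots,\sigma_f)$ allowed.*
3. *In an allowed sequence, $\sigma_1\ge\sigma_2\ge\dots\ge\sigma_f$. In particular the lengths weakly decrease, and terms of equal length are equal.*

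For each allowed sequence, exactly one $\tau\in\Omega$ puts $\tau\sigma_f\cdots\sigma_1$ in $\widetilde W$. So Theorem B gives a length-preserving bijection from $\widetilde W^S$ to the allowed sequences, and it shows that these sequences are colored partitions.

Put $\omega=\kappa^{-1}(0)$. Every $\sigma\in W\kappa$ satisfies $\sigma^{-1}(0)=\omega$. Now $0$ is a vertex of $A$, and $C$ meets no hyperplane through $0$. Applying $\sigma^{-1}$ gives:

**(∗)** *For $\sigma\in W\kappa$, the alcove $\sigma^{-1}A$ has $\omega$ as a vertex, and the cone $\sigma^{-1}C$ meets no hyperplane through $\omega$.*

## 3. Three lemmas

The first lemma is the factorization step of [BM], written so as to cover both of their constructions.

**Lemma 1 (peeling).** *Let $g$ be Grassmannian with $\ell(g)>0$. There is a unique factorization $g=h\sigma$ with $h$ Grassmannian and $\sigma\in W\kappa$. It is reduced, and $\sigma$ is a segment.*

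*Proof.* By (F1) we can write $g\kappa^{-1}=hy$ uniquely with $h$ Grassmannian and $y\in W$. This gives existence and uniqueness, with $\sigma=y\kappa$.

The element $g$ has a descent, which must be $s_0$. So for either kind of $\kappa$,
$$\ell(g)=\ell(g\kappa^{-1})+\ell(\kappa)=\ell(h)+\ell(y)+\ell(\kappa).$$
Hence $h\sigma$ is reduced and $\ell(\sigma)=\ell(y)+\ell(\kappa)$. By (F2), $\sigma$ is Grassmannian.

Suppose $\ell(\sigma)=0$. Then $\kappa\in\Omega$, and $h=g\kappa^{-1}$ has the descent $\kappa s_0\kappa^{-1}$, which must therefore equal $s_0$. So $\kappa$ preserves the facet of the simplex $A$ opposite to $0$, and hence fixes $0$. This gives $\kappa\in W\cap\Omega=\{1\}$, a contradiction. ∎

**Lemma 2 (gluing).** *Let $\sigma,\sigma'$ be segments. If $h$, $h\sigma'$ and $\sigma'\sigma$ are Grassmannian, then so is $h\sigma'\sigma$.*

*Proof.* The alcoves $B=\sigma'^{-1}A$ and $D=\sigma'^{-1}h^{-1}A$ both lie in $C$, and both lie in $\sigma'^{-1}C$. By (∗), no hyperplane through $0$ or through $\omega$ separates them. We know that $\sigma^{-1}B\subset C$, and we must show that $\sigma^{-1}D\subset C$.

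Write $\sigma^{-1}x=\omega+ux$ with $u\in W$. Since $\omega$ is a vertex of $B$, both $\omega$ and $\sigma^{-1}\omega=\omega+u\omega$ are dominant. Fix $\alpha\in\Delta$ and put
$$F(x)=\langle\alpha,\sigma^{-1}x\rangle=\langle\alpha,\omega\rangle+\langle u^{-1}\alpha,x\rangle .$$
Then $F>0$ on $B$, and we need $F>0$ on $D$. The zero set of $F$ is a hyperplane, so we are done if $F(0)=0$ or $F(\omega)=0$. We may therefore assume that
$$\langle\alpha,\omega\rangle>0\qquad\text{and}\qquad\langle\alpha,\omega+u\omega\rangle>0 .$$

By (F3), $\omega-u\omega=\sum_{\beta\in\Delta}c_\beta\beta$ with all $c_\beta\ge0$. Since $\omega$ and $u\omega$ have the same norm,
$$0=\langle\omega-u\omega,\ \omega+u\omega\rangle=\sum_{\beta\in\Delta}c_\beta\,\langle\beta,\omega+u\omega\rangle .$$
Every term is nonnegative, so $c_\alpha=0$. By (F3) again, $\langle\alpha,\omega-u\omega\rangle\le0$. That is,
$$\langle u^{-1}\alpha,\omega\rangle\ge\langle\alpha,\omega\rangle>0 .$$
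As $\omega$ is dominant, the root $u^{-1}\alpha$ is positive. Hence $F>0$ on all of $C$, and in particular on $D$. ∎

The next proof folds a straight path into the dominant chamber. This device is familiar from path models; see for example [KM].

**Lemma 3 (left factors are right factors).** *If $g=hz$ is reduced and both $g$ and $h$ are Grassmannian, then $h\le g$.*

*Proof.* Choose $x\in g^{-1}A\subset C$ and put $p=z^{-1}(0)$. By (F2), $z$ is Grassmannian, so the vertex $p$ of $z^{-1}A$ is dominant. We first show that
$$\langle\gamma,p-x\rangle<1\qquad\text{for all }\gamma\in\Phi^+. \tag{1}$$
Let $m$ be the integer $\langle\gamma,p\rangle-1$. We need $\langle\gamma,x\rangle>m$. This is clear if $m\le0$. If $m\ge1$, then $H_{\gamma,m}$ strictly separates $A$ from $p$. So it lies in $N(z)\subseteq N(g)$, and it separates $A$ from $x$. This proves (1).

The point $zx$ lies in the orbit $W(x-p)$ and in $h^{-1}A\subset C$. Hence $zx=(x-p)^+$. Fix $\alpha\in\Phi^+$ and define
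$$\varphi(t)=\langle\alpha,(x-tp)^+\rangle\qquad(0\le t\le1).$$
Then $\varphi(0)=\langle\alpha,x\rangle$ and $\varphi(1)=\langle\alpha,zx\rangle$.

Cut $[0,1]$ into finitely many closed intervals, on each of which $x-tp$ stays in one closed Weyl chamber. On such an interval $\varphi(t)=\langle\beta,x-tp\rangle$ for a fixed root $\beta$. There are two possibilities.

* If $\langle\beta,p\rangle\ge0$, then $\varphi$ is nonincreasing on the interval.
* If $\langle\beta,p\rangle<0$, then $-\beta\in\Phi^+$ because $p$ is dominant. By (1), $\varphi(t)\le\langle\beta,x-p\rangle<1$ on the interval.

It follows that $\max(\varphi,1)$ is nonincreasing on $[0,1]$.

Since $h$ is Grassmannian, each member of $N(h)$ has the form $H_{\alpha,k}$ with $\alpha\in\Phi^+$ and $1\le k<\langle\alpha,zx\rangle$. For this $\alpha$ we get $\max(\varphi(0),1)\ge\varphi(1)>k\ge1$. So $\langle\alpha,x\rangle>k$, and $H_{\alpha,k}\in N(g)$. ∎

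## 4. Proof of Theorem B

**Part 1.** We use induction on $f$. The cases $f\le2$ hold by definition. Let $f\ge3$ and put $h=\sigma_f\cdots\sigma_3$. By induction, the products $h$ and $h\sigma_2$ are reduced and Grassmannian. By Lemma 2, $g=h\sigma_2\sigma_1$ is Grassmannian.

Since $g\kappa^{-1}\in h\sigma_2W$, we have $\ell(g\kappa^{-1})\ge\ell(h\sigma_2)\ge2$, and so $\ell(g)>0$. Thus $g=(h\sigma_2)\sigma_1$ is the factorization of Lemma 1, which is reduced.

**Part 2.** Start from $g_0=g$ and apply Lemma 1 repeatedly, writing $g_{i-1}=g_i\sigma_i$. The lengths strictly decrease, so we reach an element $g_f=\tau\in\Omega$. Each product $g_{i-1}=g_{i+1}\sigma_{i+1}\sigma_i$ is reduced and Grassmannian. By (F2), so is $\sigma_{i+1}\sigma_i$. This proves existence.

Now take any expression $g=\tau\sigma_f\cdots\sigma_1$ as in the statement. By part 1, $f=0$ exactly when $\ell(g)=0$. If $f>0$, then $\tau\sigma_f\cdots\sigma_2$ is Grassmannian by part 1. So this element and $\sigma_1$ are determined by $g$, by Lemma 1. Uniqueness follows by induction on length.

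**Part 3.** Let $(\sigma,\sigma')$ be allowed and let $H\in N(\sigma')$. We show that $H\in N(\sigma)$.

If $\omega\notin H$, then $H$ does not separate $\sigma'^{-1}A$ from $\sigma^{-1}A$, because these alcoves share the vertex $\omega$. So $H\in N(\sigma)$.

If $\omega\in H$, then by (∗) it does not separate $(\sigma'\sigma)^{-1}A$ from $\sigma^{-1}A$, because both alcoves lie in $\sigma^{-1}C$. By Lemma 3, $H\in N(\sigma'\sigma)$. So again $H\in N(\sigma)$.

Thus $\sigma'\le\sigma$. If the two lengths are equal, then $N(\sigma')=N(\sigma)$, so $\sigma'^{-1}A=\sigma^{-1}A$. Then $\sigma'\sigma^{-1}\in\Omega\cap W=\{1\}$. ∎

## 5. Deduction of Theorem A

It remains to choose $\kappa$ and compare definitions.

**Types $A,C,E,F,G$.** Take $\kappa=s_0$, so that $\omega=\theta^\vee$. Let $y\in W$ and $s=s_\alpha\in S$.

* If $s\in J$, then $ys_0s=yss_0$. So $s$ is a descent of $ys_0$ exactly when it is a descent of $y$.
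* If $s\notin J$, then $\langle\alpha,\omega\rangle>0$. By (∗) and (F1), $s$ is not a descent of $ys_0$.

So our segments are the elements $ys_0$ with $y\in W^J$, which are the parts of Section 1. The condition on consecutive pairs is the same, and Lemma 1 is the step that defines $\pi$. Theorem B now gives Theorem A.

**Types $B,D$.** In the usual coordinates, take
$$\kappa(x_1,\dots,x_n)=(1-x_1,\,x_2,\dots,x_{n-1},\,\pm x_n),$$
with the sign $+$ in type $B$ and $-$ in type $D$. This is an involution in $\widehat W$. It exchanges the affine simple roots $1-x_1-x_2$ and $x_1-x_2$. In type $D$ it also exchanges $x_{n-1}-x_n$ and $x_{n-1}+x_n$. It fixes the other simple roots. Hence $\kappa\in\Omega$ and $\kappa y\kappa=\bar y$.

For $y\in W$, the element $y\kappa$ is Grassmannian exactly when $y$ has no descent in $\kappa S\kappa=S'$, that is, when $y\in W^J$. So $y\mapsto y\kappa$ is a length-preserving bijection from parts to segments. Since $(y'\kappa)(y\kappa)=y'\bar y$, the conditions on consecutive pairs agree.

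Let $w\in\widetilde W^S$ and write $w=\tau\sigma_f\cdots\sigma_1$ as in Theorem B, with $\sigma_i=y_i\kappa$. Then $\tau=\kappa^f$ and
$$w=\cdots\bar y_3\,y_2\,\bar y_1 .$$
Deleting the last $i$ factors of this product leaves $(\tau\sigma_f\cdots\sigma_{i+1})\kappa^i$. This element lies in $\widetilde W^S$ for even $i$ and in $\widetilde W^{S'}$ for odd $i$. By uniqueness of parabolic decompositions, the displayed factorization is the one that defines $\pi$.

Finally, $N(y\kappa)=N(\bar y)$. So if $y'$ may follow $y$, then Theorem B(3) gives $\bar y'\le\bar y$, and hence also $y'\le y$. This completes the proof of Theorem A. ∎

## 6. Remarks

**The partition identities.** Let $e_1,\dots,e_n$ be the exponents of $W$. Theorem A and Bott's formula [Bo] give
$$\sum_{\lambda\in\mathcal P}t^{|\lambda|}=\sum_{w\in\widetilde W^S}t^{\ell(w)}=\prod_{i=1}^n\frac1{1-t^{e_i}} .$$
Outside type $A$, these identities are inputs to the proof in [BM]. Here they are consequences.

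**Other elements of $\Omega$.** Every nontrivial $\kappa\in\Omega$ gives a partition model for $\widetilde W^S$. As in Section 5, its segments are the elements $y\kappa$ with $y\in W^J\setminus\{1\}$, where $J=S\cap\kappa S\kappa^{-1}$. In types $E_6$ and $E_7$ this gives models with $26$ and $55$ parts, in place of $72$ and $126$. In type $A_n$, the rotation $s_i\mapsto s_{i+1}$ gives the segments $s_j\cdots s_1\kappa$ for $1\le j\le n$. This is the familiar encoding by $n$-bounded partitions [LM].

**The choice $\kappa=s_0$ in types $B$ and $D$.** It is stated in [BM, Remark 4], without an example, that the first construction of Section 1 fails in these types. Theorem B shows that for the generator $s_0$ it does work, once distinct segments of equal length are given distinct colors. So a single construction serves for every irreducible affine Weyl group.
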